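\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ent}{\operatorname{ent}}

\begin{document}

\title{Exact instabilities in the community structure of a planted network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A common test of the clusters of a network is to perturb the edge weights, cluster again many times, and record how often two nodes stay together. We solve this procedure exactly for minimum bisection on the two-group planted network of large degree, where the optimum is a spin glass ground state. All near-optimal algorithms give the same probabilities $p_{ij}\simeq(1+\mu_i\mu_j)/2$, and we obtain the distribution of the node stabilities $\mu_i$ and the clustering entropy from the Parisi solution. When the mean degree is much larger than $\log n$, the $\mu_i$ can be computed from one eigenvector and a few sparse matrix products, without clustering any perturbed network. We also turn stabilities into error probabilities, and show that a vote over weakly perturbed runs is strictly more accurate than the exact unperturbed optimum.
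\end{abstract}

\maketitle

Many social, biological and technological systems are naturally represented as networks. Much of their organization is carried by communities, groups of nodes linked more densely to each other than to the rest \cite{GN}. A clustering algorithm assigns every node to some group, whether or not the network supports the choice. One would therefore like to know which assignments can be trusted, and whether the partition as a whole is more than a fluctuation.

Gfeller, Chappelier and De Los Rios \cite{GCD} proposed to answer both questions with noise. They perturb the edge weights, repeat the clustering, and measure the frequency $p_{ij}$ with which two linked nodes end up together. Nodes that keep changing sides are unstable, and the entropy of the $p_{ij}$ is compared with that of a randomized network. Related methods use rewiring \cite{KLN}, the bootstrap \cite{RB} or consensus matrices \cite{LF}. The support for all of them is mainly numerical. It leaves open what the $p_{ij}$ converge to and how much they depend on the algorithm, and each run must solve a new clustering problem.

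The closest rigorous results come from spin glass theory. The minimum bisection of a random graph of large degree is governed by the Sherrington-Kirkpatrick (SK) model \cite{DMS}, to which a planted partition adds a ferromagnetic term \cite{ChenF}. Chen, Handschy and Lerman \cite{CHL} showed that the ground states of two correlated SK systems have a deterministic overlap. This gives the second moment of the stabilities in that model, but neither their distribution nor a way to find the stable nodes. Resampling averages have been computed by message passing for convex estimators \cite{OK,Clarte}, and belief propagation has been used heuristically to form a consensus of good partitions \cite{ZM}. Sellke \cite{Sellke}, building on Bolthausen \cite{Bolt}, gave an iteration that heuristically locates the root of the tree of near-optimal states of a single system.

In this work we determine the $p_{ij}$ themselves and show how to compute them in nearly linear time. To our knowledge this is the first exact solution of the noise method in a regime where the clustering objective is glassy. The proof uses the many-replica concentration of Subag and of Chen, Panchenko and Subag \cite{Subag,CPS}, and our variational principle is a noisy relative of their generalized TAP free energy. The new point is that the average over the noise is the essentially unique maximizer of this functional, and that this maximizer can be found, although each single run is chaotic.

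We take $n$ nodes with hidden labels $\tau_i=\pm1$, $\sum_i\tau_i=0$, and link each pair independently with probability $(d+\lambda\sqrt d\,\tau_i\tau_j)/n$. The signal $\lambda\ge0$ is fixed, and $n\to\infty$ with $d\to\infty$, however slowly, and $d/n\to0$. The groups are detectable precisely when $\lambda>1$ \cite{DAM}. The case $\lambda=0$ is our null model.

In a \emph{run}, the edges receive independent weights $w_{ij}\ge0$ from a fixed law with mean 1, variance $\Delta>0$ and finite third moment. The uniform noise of Ref.~\cite{GCD} has $\Delta=\sigma^2/3$. The Poisson bootstrap and, after rescaling, random edge deletion are also included. An algorithm then returns a bisection $x\in\{\pm1\}^n$, $\sum_ix_i=0$. We assume only that its weighted cut exceeds the minimum by $o(n\sqrt d)$ in probability. This covers the exact minimum bisection. It also covers the bisection of maximal modularity, whose null term varies by only $O(n)$ in units of the cut.

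Write $\ip uv=n^{-1}\sum_iu_iv_i$ and $\|u\|^2=\ip uu$. Runs are independent given the adjacency matrix $A$, and we orient them so that $\ip\tau x\ge0$. As in Ref.~\cite{GCD},
\[
p_{ij}=\mathbb P(x_i=x_j\mid A),\qquad S=\text{average over the edges of }\ent(p_{ij}),
\]
where $\ent(p)=-p\log_2p-(1-p)\log_2(1-p)$. We set
\[
t=\frac1{1+\Delta},\qquad\kappa=\lambda\sqrt t .
\]

The answer is expressed through the zero-temperature Parisi solution. For a nonnegative, nondecreasing, integrable function $\gamma$ on $[0,1)$, let
\begin{equation}
\partial_s\Phi+\tfrac12\big(\Phi''+\gamma(s)\Phi'^2\big)=0,\qquad\Phi(1,y)=|y|,\qquad I(s)=\tfrac12\int_0^ss'\gamma(s')\,ds',
\label{pde}
\end{equation}
where primes on $\Phi$ denote derivatives in $y$. The SK ground state energy per spin in a field $y$ converges to $\mathcal E(y)=\min_\gamma\{\Phi(0,y)-I(1)\}$, and the minimizer is unique \cite{AC,CHL}. Let $h$ be the largest maximizer of $\mathcal E(y)-y^2/2\kappa$ on $y\ge0$, with $h=0$ if $\lambda=0$. From now on $\gamma$, $\Phi$ and $I$ belong to the minimizer for the field $h$.

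We use the following known facts (\cite{CHL}, in particular Propositions 2 and 3). The function $\Phi(s,\cdot)$ is even and 1-Lipschitz. For $s<1$ it is strictly convex, and its derivatives are bounded when $s$ stays away from 1. It is continuous in $s$ and Lipschitz in $\gamma\in L^1$, uniformly in $y$. The number $s_0=\inf\{s:\gamma(s)>0\}$ is less than 1 and vanishes exactly when $h=0$. Finally, with $g$ a standard Gaussian variable and $\Gamma(s)=\E\,\Phi'(s,h+\sqrt s\,g)^2$,
\begin{equation}
\Gamma(s_0)=s_0,\qquad\E\,\Phi''(s_0,h+\sqrt{s_0}\,g)^2\le1 .
\label{cons}
\end{equation}
Nothing else is assumed about $\gamma$.

For $s\le s_0$, Eq.~(\ref{pde}) is the heat equation, so $\Phi(0,y)=\E\,\Phi(s,y+\sqrt s\,g)$. There $\Gamma'(s)=\E\,\Phi''(s,h+\sqrt s\,g)^2$ is nondecreasing, hence at most 1 by (\ref{cons}). The equation
\begin{equation}
q=\Gamma(tq)
\label{q}
\end{equation}
therefore has a unique solution in $[0,s_0/t]$. It satisfies $q\le s_0$, and $q>0$ exactly when $h>0$. Define
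\[
f=\Phi'(tq,\cdot),\qquad Y=h+\sqrt{tq}\,g,\qquad U=f(Y),\qquad m=\E U=\Phi'(0,h).
\]
Then $\E U^2=q$ and $\E f'(Y)^2\le1$.

The Legendre transform $\Phi_s^*(b)=\sup_y\{by-\Phi(s,y)\}$ is continuous on $[0,1]\times[-1,1]$. Put $J_{ij}=(A_{ij}-d/n)/\sqrt d$ for $i\ne j$ and $J_{ii}=0$. For $u\in[-1,1]^n$ let
\begin{equation}
H_0(u)=\tfrac12\ip u{Ju},\qquad T(u)=\sqrt t\,H_0(u)-\frac1n\sum_i\Phi^*_{t\|u\|^2}(u_i).
\end{equation}
This is a soft modularity of the \emph{unperturbed} network plus an entropy-like term. It involves neither the labels nor the algorithm.

\medskip
\emph{Theorem 1. Let $\mu$ maximize $T$ over the vectors of $[-1,1]^n$ with $\|u\|^2=q$, its sign being chosen so that $\ip\tau\mu\ge0$. The following limits hold in probability.}

\emph{(a) $\|\E[x|A]-\mu\|\to0$, and the average of $[p_{ij}-(1+\mu_i\mu_j)/2]^2$ tends to 0, both over all pairs and over the edges.}

\emph{(b) The empirical distribution of the numbers $\tau_i\mu_i$ converges to the law of $U$.}

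\emph{(c) With $\tilde U$ an independent copy of $U$,}
\begin{equation}
S\to\E\,\ent\Big(\frac{1+U\tilde U}2\Big).
\label{S}
\end{equation}

The proof needs three tools. The first concerns the field $h$. If $h>0$, then
\begin{equation}
h=\kappa m,\quad\text{and $h$ is the only maximizer of }\ \Phi(0,y)-y^2/2\kappa\ \text{ on }y\ge0 .
\label{field}
\end{equation}
Indeed, the convex function $\mathcal E$ lies below $\Phi(0,\cdot)-I(1)$ and touches it at $h$. So $\mathcal E'(h)=m$, and stationarity gives $h=\kappa m$.

Next, $\Phi'(0,\cdot)$ is concave on $y\ge0$. This is a known inequality of GHS type (see e.g.\ Ref.~\cite{HBC}), with a short proof. Take a step function $\gamma$ and the terminal condition $\beta^{-1}\log\cosh\beta y$. The odd function $\chi=\Phi'''$ solves $\partial_s\chi+\chi''/2+\gamma\Phi'\chi'+3\gamma\Phi''\chi=0$ and is nonpositive for $y\ge0$ at $s=1$. It stays so by the maximum principle on the half-line, and concavity passes to the limit.

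Since $s_0>0$, the function $\Phi'(0,\cdot)$ is analytic. Being bounded and nonzero, it is linear on no interval. Hence $\Phi'(0,y)/y$ strictly decreases, which proves (\ref{field}). It follows that $\mathcal E(y)-y^2/2\kappa$ also has a single maximizer. The relation $h=\kappa m$ holds trivially when $h=0$. We abbreviate
\[
T_*=\Phi(0,h)-hm/2,\qquad D(u)=\tfrac\kappa2\big(\ip\tau u-m\big)^2 .
\]

The second tool replaces the network by Gaussian couplings, as in Ref.~\cite{DMS}. For run $a$ let $J^a_{ij}=\sqrt t\,(w^a_{ij}A_{ij}-d/n)/\sqrt d$ off the diagonal, and $H_a(u)=\frac12\ip u{J^au}$. On bisections, $H_a$ is a constant minus $2\sqrt t/(n\sqrt d)$ times the cut. Run $a$ thus maximizes $H_a$ over bisections up to $o(1)$.

For fixed $K$, the vectors $(J_{ij},J^1_{ij},\dots,J^K_{ij})$, $i<j$, are independent, with third absolute moments $O(1/(n\sqrt d))$. Their means, and their covariances up to $o(1/n)$, are those of the \emph{Gaussian model}
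\begin{equation}
H_0(u)=\tfrac\lambda2\ip\tau u^2+Z_0(u),\qquad H_a=\sqrt t\,H_0+\sqrt{1-t}\,Z_a .
\label{gauss}
\end{equation}
Here the $Z_a$ are independent SK energies, $\E Z_a(u)Z_a(u')=\ip u{u'}^2/2n$, whose diagonal couplings contribute only $O(n^{-1/2})$.

Consider the maximum, over a deterministic set of tuples of vectors in $[-1,1]^n$, of a fixed linear combination of such energies plus a deterministic function. \emph{This maximum differs from its expectation in the Gaussian model by $o(1)$ in probability.} If the set has $e^{O(n)}$ elements, replace the maximum by $(\beta n)^{-1}\log\sum e^{\beta n(\cdot)}$, at a cost $O(1/\beta)$. The second and third derivatives in the couplings are $O(\beta/n)$ and $O(\beta^2/n)$. Exchanging the pairs $(i,j)$ one at a time (Lindeberg's method) then changes the mean by $o(1)$. The variance of the maximum is $O(1/n)$ by the Efron-Stein inequality.

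The same argument shows that $\max|\ip x{J^ax'}|$ over sign vectors is bounded with high probability, and likewise for $J$. The energies are therefore Lipschitz for the supremum norm, and a general set reduces to a finite one by rounding. Every bound on a maximum below is proved in the model (\ref{gauss}) and carried to the network in this way.

The third tool is a form of Guerra's bound \cite{Guerra}. Let $B\subset[-1,1]$ be finite, and let $\Omega\subset B^n$ consist of vectors with $\|u\|^2=r_1$. Let $Z$ be a centered Gaussian process on $\Omega$ with
\[
\big|\,n\,\E Z(u)Z(u')-\tfrac c2(\ip u{u'}-r_0)^2-c_0\big|\le\delta,\qquad0<c\le1,\quad0\le r_0\le r_1 .
\]
Suppose that $\max_{b\in B}\{yb+\varphi_i(b)\}\le\Phi(cr_1,y+y_i)$ for all $y$. Then
\begin{equation}
\E\max_\Omega\Big\{Z(u)+\frac1n\sum_i\varphi_i(u_i)\Big\}\le\frac1n\sum_i\Phi(cr_0,y_i)-\frac{I(cr_1)-I(cr_0)}c+\epsilon(\delta).
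\label{guerra}
\end{equation}
The error depends only on $\delta$, $|B|$, $c$ and $\gamma$, and tends to $\epsilon(0)=0$ with $\delta$.

To see this, approximate $\gamma$ in $L^1$ by a step function and take $\beta>\sup\gamma$. Consider the Ruelle cascade \cite{Pan} with leaves $\alpha$, overlaps $\rho=\rho(\alpha,\alpha')\in[r_0,r_1]$ and parameters $\gamma(c\rho)/\beta$. Attach to it independent Gaussian fields $z_i(\alpha)$ and $\zeta(\alpha)$, of covariances $c(\rho-r_0)$ and $c(\rho^2-r_0^2)/2n$. Interpolate the free energy between $\ip{z(\alpha)}u$ and $Z(u)+\zeta(\alpha)$. The covariance of the second process exceeds that of the first by $n^{-1}[\frac c2(\ip u{u'}-\rho)^2+c_0]$, up to $\delta/n$. The square is nonnegative and vanishes on the diagonal, so integration by parts shows that the free energy increases by at most $\beta\delta$. At the first end, enlarging $\Omega$ to $B^n$ and applying the cascade recursion bounds it by $n^{-1}\sum_i\Phi(cr_0,y_i)+\beta^{-1}\log|B|$. At the second end it is at least the left side of (\ref{guerra}) plus $\frac c2\int_{r_0}^{r_1}\rho\,\gamma(c\rho)\,d\rho$. Choosing $\beta$ large gives (\ref{guerra}).

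We now prove Theorem 1, starting with a single run. In the Gaussian model $H_a(x)=\frac\kappa2\ip\tau x^2+Z(x)$, with $Z$ an SK energy. For $\kappa>0$, its maximum over the $x$ with $\kappa\ip\tau x$ close to $y$ is at most $\mathcal E(y)-y^2/2\kappa$, up to a vanishing error. This bound is largest only at $y=h$, where it equals $T_*-I(1)$.

Conversely, $H_a(x)\ge Z(x)+h\ip\tau x-hm/2$, and the maximum of the right side tends to $T_*-I(1)$. At its maximizer the variables $\tau_ix_i$ are exchangeable, so $\sum_ix_i=o(n)$. Flipping $o(n)$ signs gives a bisection at a cost $o(1)$, because the Gaussian matrix has bounded norm. Hence every run satisfies
\begin{equation}
H_a(x^a)=T_*-I(1)+o(1),\qquad D(x^a)=o(1).
\label{run}
\end{equation}
For $\kappa=0$ the same holds, with $D=0$.

We next average many runs. Call a $K$-tuple of sign vectors \emph{regular} if its pairwise overlaps lie in an interval of length $1/K$. Let $u$ be its average, $r=\|u\|^2$ and $v^a=x^a-u$. Then $\ip{x^a}u=r+O(1/K)$, and $\ip{v^a}{v^b}=O(1/K)$ for $a\ne b$. In Frobenius norm this gives
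\begin{equation}
\frac1n\Big\|\frac1K\sum_ax^a(x^a)^{\sf T}-uu^{\sf T}\Big\|_F=\frac1n\Big\|\frac1K\sum_av^a(v^a)^{\sf T}\Big\|_F=O(K^{-1/2}).
\label{frob}
\end{equation}
Since $\sum_av^a=0$, in the Gaussian model
\[
\frac1K\sum_aH_a(x^a)=\sqrt t\,H_0(u)+R+O(K^{-1/2}),\qquad R=\frac1K\sum_a\big[\sqrt t\,Z_0(v^a)+\sqrt{1-t}\,Z_a(x^a)\big].
\]
By (\ref{frob}) the variance of $R$ is $O(1/(nK))$. Let $R_u$ be its maximum over the regular tuples with average $u$. Gaussian concentration and a union bound over the $(K+1)^n$ possible averages give $\E\max_u(R_u-\E R_u)=O(\sqrt{\log K/K})$.

To bound $\E R_u$, add to $R$ the vanishing term $K^{-1}\sum_a\ip y{x^a-u}$, with $y\in\mathbb R^n$ arbitrary. Then maximize each summand separately over the slice $\ip xu=r+O(1/K)$. On this slice, $n$ times the covariance of $\sqrt t\,Z_0(x-u)+\sqrt{1-t}\,Z_a(x)$ is, up to $O(1/K)$,
\[
\tfrac t2(\ip x{x'}-r)^2+\tfrac{1-t}2\ip x{x'}^2=\tfrac12(\ip x{x'}-tr)^2+\text{const}.
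\]
Apply (\ref{guerra}) with $B=\{\pm1\}$, $c=1$, $r_0=tr$, $r_1=1$ and $\varphi_i(b)=y_ib$, and optimize over $y$. With high probability, every regular tuple then obeys
\begin{equation}
\frac1K\sum_aH_a(x^a)\le T(u)-I(1)+I(tr)+\epsilon_K .
\label{band}
\end{equation}
Here and below $\epsilon_K$ denotes quantities that tend to 0 as $K\to\infty$.

A second bound concerns $u$ alone. In the Gaussian model
\begin{equation}
T(u)-D(u)=\sqrt t\,Z_0(u)+h\ip\tau u-\frac1n\sum_i\Phi^*_{tr}(u_i)-\frac{hm}2 .
\label{lin}
\end{equation}
Apply (\ref{guerra}) with $B$ the $K+1$ possible values of $u_i$, $c=t$, $r_0=0$, $r_1=r$, $\delta=0$ and $\varphi_i(b)=h\tau_ib-\Phi^*_{tr}(b)$. Only $O(n)$ values of $r$ occur, so by concentration all possible averages satisfy
\begin{equation}
T(u)-D(u)\le T_*-I(tr)/t+o(1).
\label{soft}
\end{equation}

Suppose now that the regular tuple consists of runs. Then $D(u)=o(1)$ by (\ref{run}) and convexity. Combining (\ref{run}), (\ref{band}) and (\ref{soft}) gives $(1/t-1)I(tr)\le\epsilon_K$. This is where the noise acts, as in the two-replica argument of Ref.~\cite{CHL}: we have $t<1$, and $I(s)>0$ for $s>s_0$. Using (\ref{band}) once more, we find that with high probability $u$ satisfies
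\begin{equation}
t\|u\|^2\le s_0+\eta,\qquad D(u)\le\eta,\qquad T(u)\ge T_*-\eta,
\label{near}
\end{equation}
where $\eta>0$ is as small as we wish if $K$ is large.

These three conditions essentially determine $u$. \emph{For every $\varepsilon>0$ there is an $\eta>0$ such that, with high probability, any two vectors of $[-1,1]^n$ obeying (\ref{near}) are within distance $\varepsilon$. For each of them, the empirical law of $\tau_iu_i$ is within Wasserstein distance $\varepsilon$ of the law of $U$.}

To prove this, fix $r\le s_0/t$ and a deterministic set $\Omega$ of vectors with $|\,\|u\|^2-r|\le\delta$. The Sudakov-Fernique inequality lets us replace $Z_0(u)$ by $\sqrt r\,\ip gu$ in an expected maximum, where $g$ is now a standard Gaussian vector. Indeed, for vectors of squared norm $r$, the variances of the increments of the second process exceed those of the first by $(r-\ip u{u'})^2/n$. For $\delta>0$ there is a defect $O(\delta/n)$. We repair it by rounding to a grid of mesh $\delta$ and adding independent Gaussian variables of that variance, at a cost $O(\sqrt{\delta\log(1/\delta)})$.

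With $L=\sup_{s\le s_0,\,z}\Phi''(s,z)$, convex duality gives
\[
zb-\Phi_s^*(b)\le\Phi(s,z)-[b-\Phi'(s,z)]^2/2L .
\]
Taking $z=y\tau_i+\sqrt{tr}\,g_i$ and using the heat equation, we obtain for every real $y$
\begin{equation}
\E\max_\Omega\Big\{\sqrt t\,Z_0(u)+y\ip\tau u-\frac1n\sum_i\Phi^*_{tr}(u_i)\Big\}\le\Phi(0,y)-\frac1{2L}\,\E\inf_\Omega\big\|u-\Phi'(tr,y\tau+\sqrt{tr}\,g)\big\|^2+\epsilon(\delta),
\label{sf}
\end{equation}
with $\epsilon(\delta)\to0$. Take $y=h$ and recall (\ref{lin}). The comparison vector has squared norm tending to $\Gamma(tr)$, which differs from $r$ unless $r=q$. So each $r\ne q$ has a neighborhood that is excluded by (\ref{near}) for small $\eta$, and compactness forces $\|u\|^2$ to be close to $q$. At $r=q$ the coordinates of the comparison vector, multiplied by $\tau_i$, are independent copies of $U$. Taking for $\Omega$ the vectors whose empirical law is far from that of $U$ proves the second claim.

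For the first claim we may assume $q>0$. Apply the same comparison to pairs $(u,u')$ with squared norms close to $q$ and overlap close to $c\in[-q,q]$. We use two Gaussian vectors $g,g'$ whose coordinates have correlation $c/q$, and the excess variance is then a sum of four squares. The two comparison vectors have limiting overlap
\[
\psi(c)=\E f(h+\sqrt{tq}\,g_1)f(h+\sqrt{tq}\,g_1').
\]
We have $\psi(q)=q$, and Gaussian integration by parts gives
\begin{equation}
0\le\psi'(c)\le t\,\E f'(Y)^2\le t<1 .
\label{contr}
\end{equation}
Thus $\psi(c)\ne c$ for $c<q$. By compactness again, both vectors can obey (\ref{near}) only if their overlap is close to $q$, that is, only if they are close to each other.

We can now assemble the theorem. By Ramsey's theorem there is a number $N_K$ such that any $N_K$ runs contain a regular $K$-tuple (a device familiar from overlap-gap arguments \cite{GK}). Its average $u$ obeys (\ref{near}), so $\|u\|^2$ is close to $q<1$. Moving $u$ slightly towards 0 or towards a sign vector makes its squared norm exactly $q$ and hardly changes $T$. Since $K$ is arbitrary, $T(\mu)\ge T_*-o(1)$.

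If $h=0$, then $\mu=0$ and $D(\mu)=0$. If $h>0$, Eq.~(\ref{sf}) bounds $T$ by $\Phi(0,y)-y^2/2\kappa$, up to a vanishing error, on the vectors with $\|u\|^2=q$ and $\kappa\ip\tau u$ close to $y$. Then (\ref{field}) forces $D(\mu)=o(1)$. So $\mu$ obeys (\ref{near}), which proves (b). Moreover, the average of any regular $K$-tuple of runs is within $\epsilon_K$ of $\mu$.

Take $N$ runs and remove regular tuples until fewer than $N_K$ runs remain. The mean of the $N$ runs is within $\epsilon_K+2N_K/N$ of $\mu$. By (\ref{frob}), the mean of the matrices $x^a(x^a)^{\sf T}$ is similarly close to $\mu\mu^{\sf T}$. These means differ from $\E[x|A]$ and from $(2p_{ij}-1)$ by at most $N^{-1/2}$ in root mean square. Letting $n$, then $N$, then $K$ tend to infinity proves (a) for all pairs.

To pass to edges, note that
\[
\sum_{i<j}A_{ij}u_iu_j=\frac dn\sum_{i<j}u_iu_j+n\sqrt d\,H_0(u).
\]
The averages of $u_iu_j$ over edges and over pairs therefore differ by $O(d^{-1/2})$, uniformly on $[-1,1]^n$. With two independent runs $x,x'$,
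\[
(2p_{ij}-1-\mu_i\mu_j)^2=\E\big[(x_ix_j-\mu_i\mu_j)(x_i'x_j'-\mu_i\mu_j)\,\big|\,A\big]
\]
is a bounded combination of such products. This completes (a). Finally, approximate the even function $\ent((1+z)/2)$ uniformly by even polynomials. Each power of $\mu_i\mu_j$ is again such a product, so (a) and (b) give (c). \hfill$\square$

\medskip
Although $T$ is not concave, we can maximize it quickly. The constants and the function $f$ depend only on $\lambda$ and $\Delta$, and we regard them as tabulated.

\medskip
\emph{Theorem 2. Suppose that $d/\log n\to\infty$ and that $\lambda$ and $\Delta$ are known. For each $\varepsilon>0$, the leading eigenvector of $J$ and $O(\log(1/\varepsilon))$ products of $J$ with a vector yield, with high probability, a vector within distance $\varepsilon$ of $\mu$ or $-\mu$. Each product costs $O(nd)$ operations.}
\medskip

If $h=0$ there is nothing to compute, so let $h>0$. The function
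\[
G(\rho)=\E\tanh(\rho+\sqrt\rho\,g)=\E\tanh^2(\rho+\sqrt\rho\,g)
\]
is increasing and strictly concave, with $G(0)=0$ and $G'(0)=1$ \cite{DAM}. For $0<s\le s_0$ and $Y_s=h+\sqrt s\,g$, oddness of $\Phi'$ gives $m=\E[\Phi'(s,Y_s)\tanh(hY_s/s)]$. By the Cauchy-Schwarz inequality,
\begin{equation}
m^2\le\Gamma(s)\,G(h^2/s).
\label{cs}
\end{equation}
At $s=s_0$ this implies $m^2<h^2$, that is $\kappa>1$, and hence $\lambda>1$. At $s=tq<s_0$ the inequality is strict, because $f$ is a Gaussian convolution and thus entire, whereas $\tanh$ has poles. Therefore
\begin{equation}
\rho_*:=\frac{h^2}{tq}=\frac{\lambda^2m^2}q<\rho_B,
\label{bayes}
\end{equation}
where $\rho_B$ is the positive solution of $\rho=\lambda^2G(\rho)$.

The algorithm is the message passing iteration
\begin{equation}
z^k=Ju^k-b_ku^{k-1},\qquad u^{k+1}=F_k(z^k),
\label{amp}
\end{equation}
with odd Lipschitz functions $F_k$ applied to each coordinate. The matrix $J-\lambda\tau\tau^{\sf T}/n$ has norm $2+o(1)$ \cite{BBK}. It belongs to the class for which Wang, Zhong and Fan \cite{WZF} proved \emph{state evolution}, which here reads as follows. Let $u^0$ be independent of $A$, and put $m_k=\lim\ip\tau{u^k}$ and $q_k=\lim\|u^k\|^2$. Then the empirical law of $(\tau_iz_i^k)_k$ is asymptotically Gaussian, with means $\lambda m_k$ and covariances $\lim\ip{u^k}{u^l}$, provided that $b_{k+1}$ is the Gaussian mean of $F_k'$. The rank-one part of $J$ acts as the external field $\lambda m_k\tau$. The nondegeneracy assumed in Ref.~\cite{WZF} is obtained by adding an arbitrarily small independent noise at each step.

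The iteration has three stages, of which the first two are standard \cite{MV,DAM}.

1) Take for $u^0=u^{-1}$ the leading eigenvector of $J$, with $\|u^0\|=1$, and set $b_0=1/\lambda$. State evolution still applies, with $m_0^2=1-\lambda^{-2}$ and $q_0=1$. To see this, run (\ref{amp}) with $F_k(z)=z/\lambda$ from the auxiliary start $m_0\tau+g/\lambda$. The values $m_k$ and $q_k$ stay constant, and successive overlaps follow $c\mapsto m_0^2+c/\lambda^2$, so they tend to 1. The iterates thus become approximate eigenvectors for the value $\lambda+1/\lambda>2$. All eigenvalues of $J$ but one are at most $2+o(1)$, so the iterates approach the leading eigenvector up to sign. The later steps are Lipschitz in the starting vectors.

2) Use $F_k(z)=\tanh(\lambda m_kz/q_k)$. The ratio $\rho_k=\lambda^2m_k^2/q_k$ follows $\rho_{k+1}=\lambda^2G(\rho_k)$ and tends to $\rho_B$. By (\ref{bayes}) it exceeds $\rho_*$ after a number of steps that does not depend on $\varepsilon$. In the last of these steps, rescale the output and add independent Gaussian noise so that $(m_k,q_k)=(m,q)$.

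3) From then on use $F_k(z)=f(\sqrt t\,z)$, and restart the count of $k$ at 0.

In the third stage $\sqrt t\,\tau_iz_i^k$ has the limiting law of $Y$, by (\ref{q}) and (\ref{field}), so $(m,q)$ is preserved. Successive overlaps follow $c\mapsto\psi(c)$, and (\ref{contr}) gives
\begin{equation}
\lim_n\|u^{k+1}-u^k\|^2\le4q\,t^k .
\label{rate}
\end{equation}
As $k\to\infty$, we may therefore replace $2H_0(u^k)=\ip{u^k}{z^k}+b_k\ip{u^k}{u^{k-1}}$ by $\ip{u^{k+1}}{z^k}+b_kq$. Here $b_k=\sqrt t\,\E f'(Y)$ and $tq\,\E f'(Y)=\E[U(Y-h)]$. It follows that $\sqrt t\,H_0(u^k)\to\E[UY]-hm/2$. Since $\Phi^*_{tq}(U)=UY-\Phi(tq,Y)$,
\[
T(u^k)\to\E\,\Phi(tq,Y)-hm/2=T_* .
\]
The iterates thus obey (\ref{near}) with arbitrarily small $\eta$, and converge to $\mu$. Summing (\ref{rate}) shows that the error after $k$ steps is at most $2\sqrt q\,t^{k/2}/(1-\sqrt t)+o(1)$. \hfill$\square$

\medskip
We now apply these results to the two questions raised in Ref.~\cite{GCD}. Globally, Eq.~(\ref{S}) gives $S\to1$ when $h=0$, in particular for the null model, and a limit strictly between 0 and 1 when $h>0$. The limiting clustering entropy therefore separates the planted network from the null model exactly when $h>0$.

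By the definition of $h$, this happens on a half-line of values of $\kappa$. Its endpoint is at least 1, by (\ref{cs}). It is at most $2\sqrt{2/\pi}$, because $\mathcal E(y)\ge y$ and $\mathcal E(0)\le\sqrt{2/\pi}$. The classical prediction for the endpoint is 1 \cite{Toulouse}, and none of our results depends on its value. In particular, for $1<\lambda\le\sqrt{1+\Delta}$ the groups are detectable but the limiting entropy does not see them.

Locally, let $h>0$ and call a node unstable if it takes its preferred side in less than a fraction $\theta\in(\frac12,1)$ of the runs. By Theorem 1, the proportion of unstable nodes tends to $\mathbb P\big(|Y|<f^{-1}(2\theta-1)\big)$. The theorem also says how far each assignment can be trusted. Comparing the densities of $Y$ at $y$ and $-y$ shows that, among the nodes with $|\mu_i|$ near $b$, the limiting fraction whose preferred side is wrong is
\begin{equation}
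\Big[1+\exp\Big(\frac{2h\,f^{-1}(b)}{tq}\Big)\Big]^{-1}.
\label{cal}
\end{equation}
The observed switching frequency is $(1-b)/2$. The two agree for all $b$ only if $f(y)=\tanh(hy/tq)$, which we have excluded. Raw frequencies are thus not error probabilities, and Eq.~(\ref{cal}) is the exact conversion.

A last consequence concerns the strength of the noise. A single run has overlap $m$ with the labels, whereas the majority vote $\operatorname{sign}\mu_i$ has overlap $\E\operatorname{sign}Y$. With $\phi$ the centered Gaussian density of variance $tq$, the gain is
\[
\E\operatorname{sign}Y-m=\int_0^\infty[1-f(y)]\,[\phi(y-h)-\phi(y+h)]\,dy>0 .
\]
Suppose that $h>0$ at $\Delta=0$, and let $\Delta\to0$. Since the maximizer $h$ is unique, $h$ and $m$ converge to their noiseless values. By (\ref{run}), whose proof also holds for $t=1$, the noiseless $m$ is the overlap of the exact minimum bisection. The variance $tq\ge tm^2$ stays bounded away from 0. The bound $\E f'(Y)^2\le1$ then gives $f(y)^2\le y\int_0^yf'^2\le Cy$ on $[0,1]$, with $C$ independent of $\Delta$, so the gain stays bounded away from 0.

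Hence, for all small enough $\Delta>0$, \emph{the vote over perturbed runs misclassifies strictly fewer nodes than the exact minimum bisection of the unperturbed network}. It does not reach Bayesian inference. Its error rate is $\mathbb P(g>\sqrt{\rho_*})$, while the second stage above approaches $\mathbb P(g>\sqrt{\rho_B})$, which is smaller by (\ref{bayes}).

In conclusion, on the planted network the instabilities revealed by noise belong to the network and not to the algorithm, as long as the algorithm is nearly optimal. They are described by one number per node, whose law is explicit and fixes the clustering entropy. When $d\gg\log n$, these numbers can be computed without solving any bisection problem. The results are limited to two equal groups, diverging degree and cut-based clustering. We prove nothing about the Markov Clustering Algorithm, the four-group benchmark or the degree-preserving null model used in Ref.~\cite{GCD}, and extending the solution to them is the natural next step.

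\begin{thebibliography}{99}
\bibitem{GN} M. Girvan and M. E. J. Newman, Proc. Natl. Acad. Sci. USA \textbf{99}, 7821 (2002).
\bibitem{GCD} D. Gfeller, J.-C. Chappelier and P. De Los Rios, \emph{Finding instabilities in the community structure of complex networks}, arXiv:cond-mat/0503593.
\bibitem{KLN} B. Karrer, E. Levina and M. E. J. Newman, Phys. Rev. E \textbf{77}, 046119 (2008).
\bibitem{RB} M. Rosvall and C. T. Bergstrom, PLoS ONE \textbf{5}, e8694 (2010).
\bibitem{LF} A. Lancichinetti and S. Fortunato, Sci. Rep. \textbf{2}, 336 (2012).
\bibitem{DMS} A. Dembo, A. Montanari and S. Sen, Ann. Probab. \textbf{45}, 1190 (2017).
\bibitem{ChenF} W.-K. Chen, \emph{On the mixed even-spin Sherrington-Kirkpatrick model with ferromagnetic interaction}, arXiv:1105.2604.
\bibitem{CHL} W.-K. Chen, M. Handschy and G. Lerman, \emph{On the energy landscape of the mixed even $p$-spin model}, arXiv:1609.04368.
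\bibitem{OK} T. Obuchi and Y. Kabashima, \emph{Semi-analytic resampling in Lasso}, arXiv:1802.10254.
\bibitem{Clarte} L. Clart\'e \emph{et al.}, \emph{Analysis of bootstrap and subsampling in high-dimensional regularized regression}, arXiv:2402.13622.
\bibitem{ZM} P. Zhang and C. Moore, Proc. Natl. Acad. Sci. USA \textbf{111}, 18144 (2014).
\bibitem{Sellke} M. Sellke, \emph{Optimizing mean field spin glasses with external field}, arXiv:2105.03506.
\bibitem{Bolt} E. Bolthausen, Commun. Math. Phys. \textbf{325}, 333 (2014).
\bibitem{Subag} E. Subag, \emph{Free energy landscapes in spherical spin glasses}, arXiv:1804.10576.
\bibitem{CPS} W.-K. Chen, D. Panchenko and E. Subag, \emph{The generalized TAP free energy}, I and II, arXiv:1812.05066 and arXiv:1903.01030.
\bibitem{DAM} Y. Deshpande, E. Abbe and A. Montanari, \emph{Asymptotic mutual information for the two-groups stochastic block model}, arXiv:1507.08685.
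\bibitem{AC} A. Auffinger and W.-K. Chen, Ann. Probab. \textbf{45}, 4617 (2017).
\bibitem{HBC} H.-B. Chen, \emph{FRSB in the SK spin glass: convergence to full-interval support at zero temperature}, arXiv:2607.18032.
\bibitem{Guerra} F. Guerra, Commun. Math. Phys. \textbf{233}, 1 (2003).
\bibitem{Pan} D. Panchenko, \emph{The Sherrington-Kirkpatrick Model} (Springer, New York, 2013).
\bibitem{GK} D. Gamarnik and E. C. K{\i}z{\i}lda\u{g}, \emph{Algorithmic obstructions in the random number partitioning problem}, arXiv:2103.01369.
\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{56}, 2141 (2020).
\bibitem{WZF} T. Wang, X. Zhong and Z. Fan, \emph{Universality of approximate message passing algorithms and tensor networks}, arXiv:2206.13037.
\bibitem{MV} A. Montanari and R. Venkataramanan, Ann. Statist. \textbf{49}, 321 (2021).
\bibitem{Toulouse} G. Toulouse, J. Physique Lett. \textbf{41}, L447 (1980).
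\end{thebibliography}

\end{document}
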